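\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
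\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dlog}{dlog}

\title{Resolution of 1-foliation singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} We study the resolution of $1$-foliations in characteristic $p>0$, with no bound on the dimension. We show that a $1$-foliation becomes regular on a smooth, possibly wild, Deligne--Mumford stack in two cases: when it has rank or corank one and $p>2$, and when the underlying variety is affine. On threefolds, we show that the singularities of a $1$-foliation of rank one can be made multiplicative on a smooth variety.
\end{quote}

\tableofcontents

\section{Introduction}
Let $X$ be a normal variety over an algebraically closed field $k$ of characteristic $p>0$. Jacobson's correspondence identifies the $1$-foliations $\sF$ on $X$, that is the saturated subsheaves of $T_X$ stable under brackets and $p$-th powers, with the fields between $K(X)^p$ and $K(X)$. To make $\sF$ regular is to make $X$ and $X/\sF$ smooth at the same time. Hirokado \cite{Hir} did this on surfaces for $p=2$. Posva \cite{Pos2} then treated dimensions at most three, starting from the normal forms of functions due to Giraud \cite{Gir} and Cossart \cite{Cos}. He proved that $\sF$ becomes regular on a tame smooth Deligne--Mumford stack, and that in corank one its singularities become multiplicative on a smooth variety. We know of no general result in dimension four or more. Our first theorem removes the bound on the dimension, at the cost of allowing wild stabilizers.

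\begin{theoremintro}[Theorem \ref{thm:global}]\label{intro:global}
Assume that $p>2$. Let $X$ be a normal variety of any dimension, and let $\sF$ be a $1$-foliation of rank one or of corank one on $X$. Then there is a proper birational morphism $\pi\colon\sX\to X$ such that
\begin{enumerate}
\item $\sX$ is a smooth separated Deligne--Mumford stack of finite type over $k$, and
\item $\pi^*\sF$ is regular.
\end{enumerate}
\end{theoremintro}

In dimension at most three, every non-trivial $1$-foliation is of one of these two kinds.

The main point is to replace the theorems of Giraud and Cossart. We show in Theorem \ref{thm:normal_form} that on a generically \'etale Galois alteration, the differentials of finitely many given functions become monomials times nowhere vanishing logarithmic forms. The proof follows de Jong's induction by fibrations in curves \cite{dJ96,dJ97}, in the toroidal form of \cite{AdJ}. His Galois alterations have an inseparable part, which may kill the differentials that we want to study. We avoid it by using curves that meet the bad locus at fixed points, with fixed jets of high order. We then ramify the base so deeply that a function is controlled by its derivative along the fibres and by its critical values. The critical values are functions on the base, and the induction applies to them.

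\medskip
On affine varieties we need no restriction on the rank or on the characteristic. In particular, every germ of $1$-foliation can be resolved.

\begin{theoremintro}[Theorem \ref{thm:affine}]\label{intro:affine}
The conclusion of Theorem \ref{intro:global} holds for every $1$-foliation on a normal affine variety, in every dimension and every characteristic $p>0$.
\end{theoremintro}

Here we use Artin--Schreier covers close to the Frobenius morphism to move $\sF$ very near to an auxiliary foliation that is already regular.

\medskip
Both proofs use the following result, which involves only tame modifications. It extends to every dimension and rank the use made in \cite{Pos2} of weights that lift the eigenvalues of a vector field.

\begin{theoremintro}[Theorem \ref{thm:tame}]\label{intro:tame}
Let $\sF$ be a $1$-foliation on a smooth Deligne--Mumford stack that is log smooth with respect to a simple normal crossings divisor. Then $\sF$ becomes regular after finitely many weighted blow-ups, with centres over $\Sing(\sF)$ and weights smaller than $p$.
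\end{theoremintro}

Finally we return to threefolds. For $\sF$ of rank one and $p>2$, it was left open in \cite[\S 1 and \S 5.2]{Pos2} whether multiplicative singularities can be reached on a \emph{smooth} variety. They can.

\begin{theoremintro}[Theorem \ref{thm:threefold}]\label{intro:threefold}
Let $\sF$ be a $1$-foliation of rank one on a normal threefold $X$. There is a projective birational morphism $\pi\colon X'\to X$, with $X'$ smooth, such that at each closed point of $\Sing(\pi^*\sF)$ the foliation is generated, in suitable \'etale coordinates, by $\sum_i\lambda_ix_i\,\partial/\partial x_i$ with $\lambda_i\in\bF_p$.
\end{theoremintro}

Thus \cite[Theorem 1]{Pos2} holds with a smooth underlying variety for every rank.

\begin{remark}[What is not proved]
One expects Theorem \ref{intro:global} to hold for all ranks and all $p$, with $\sX$ tame. We fall short of this. On non-affine varieties we do not treat the intermediate ranks, the first case being rank two on a fourfold, nor the case $p=2$. Our stacks are wild in general, and $\pi$ need not be an isomorphism over the regular locus of $\sF$.

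By destackification \cite{BR}, the tame statement would imply resolution of singularities for $X$. Perry and Schreieder \cite{PS} have sketched a proof of the latter for $p$ large with respect to the dimension, and they report the release of a Lean project covering all $p$. We use neither, and we do not know how to deduce the resolution of $1$-foliations from that of varieties.
\end{remark}

\begin{remark}[Related work]
For foliations in characteristic $0$ we refer to \cite{ABTW,BS}, from which we take the term \emph{log smooth}. Fibrations in curves adapted to a wild cover appear, for another purpose, in \cite{Ach}. Lemma \ref{lem:deep} is a geometric form of the deep ramification of separably closed fields \cite[\S 6.6]{GR}, and the approximation of inseparable extensions by Artin--Schreier ones is classical. The passage from corank one to rank one is that of \cite{Pos2}.
\end{remark}

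Section \ref{sec:prelim} collects conventions and known facts. We prove Theorem \ref{intro:tame} in Section \ref{sec:tame} and the normal form theorem in Section \ref{sec:normal}. Theorems \ref{intro:global} and \ref{intro:affine} are deduced in Section \ref{sec:resolution}, and Theorem \ref{intro:threefold} in Section \ref{sec:threefolds}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Conventions and notations}
The field $k$ is algebraically closed of characteristic $p>0$. Differentials and derivations are taken over $k$ unless another base is shown.
\begin{enumerate}
\item Varieties are integral and quasi-projective. A \emph{model} of a finitely generated field over $k$ is a projective variety with that function field.
\item A \emph{stack} is an irreducible separated Deligne--Mumford stack of finite type over $k$. Local computations are made on \'etale charts. We write $\mathcal{E}(x)$ for the fibre of a sheaf $\mathcal{E}$ at a $k$-point $x$.
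\item For $1$-foliations on stacks see \cite[\S 3]{Pos2}. They are determined at the generic point, so they pull back along dominant generically \'etale morphisms; we often keep the same name for the pullback. A $1$-foliation is \emph{regular} if the stack is smooth and the foliation is a subbundle of the tangent bundle. It is then locally generated by $\partial_1,\dots,\partial_r$ in suitable coordinates \cite[Lemma 2.4.5]{Pos1}.
\item By Jacobson's correspondence, the $1$-foliations of corank one on a function field $K$ are the $\ker(df)$ with $f\in K\setminus K^p$.
\item An \emph{snc pair} $(\sX,D)$ is a smooth stack with a normal crossings divisor whose components are smooth. If a finite group $G$ acts on an snc pair, $D$ is \emph{$G$-strict} if any two components in the same orbit are equal or disjoint. The quotient stack is then an snc pair.
\item A $1$-foliation $\sF$ is \emph{log smooth} on an snc pair if $\sF\cap T(-\log D)$ is a subbundle of $T(-\log D)$. Equivalently, the logarithmic forms that kill $\sF$ form a subbundle of $\Omega(\log D)$.
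\end{enumerate}

\subsection{Toroidal varieties and stable curves}
Let $(X,D)$ be a toroidal variety, so that $\Omega_X(\log D)$ is locally free. A \emph{monomial} is a local rational function that is a unit outside $D$. A fractional ideal is \emph{monomial} if it is locally generated by monomials. The \emph{content} $\fc(\omega)$ of a non-zero rational $1$-form is the fractional ideal generated by its coefficients in local bases of $\Omega_X(\log D)$. Its formation commutes with log \'etale pullback. On an snc pair, if $\fc(df)$ is invertible then $\ker(df)$ is log smooth.

\begin{fact}\label{fact:toroidal}
Let a finite group $G$ act on a projective toroidal variety $(X,D)$, and let finitely many monomial fractional ideals be given. There is an equivariant projective birational log \'etale morphism $(X',D')\to(X,D)$, where $(X',D')$ is a $G$-strict snc pair on which these ideals become invertible.
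\end{fact}
Indeed, take the normalized blow-up of the product of all the conjugates of the ideals. Then apply functorial toroidal resolution (\cite[Theorem 1.0.1]{Wlo}, \cite[VIII, 3.4.9]{IT}), and blow up the strata by increasing dimension.

\begin{fact}\label{fact:curves}
\begin{enumerate}
\item A smooth projective geometrically connected curve over a function field, with at least three marked rational points, extends to a stable pointed curve over a model of some finite separable extension \cite[2.24]{dJ96}.
\item Over a normal base, an isomorphism between the generic fibres of two stable pointed curves extends uniquely, since the scheme of isomorphisms is finite.
\item Let $(B,D_B)$ be an snc pair and $\varphi\colon X\to B$ a stable pointed curve that is smooth outside $D_B$. Let $D_X$ be the union of $\varphi^{-1}D_B$ and of the set $M$ of marked sections. Then $(X,D_X)$ is toroidal and $\varphi$ is log smooth \cite[X, 3.2.3]{IT}. In particular there is an exact sequence
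\begin{equation}\label{eq:sequence}
0\to\varphi^*\Omega_B(\log D_B)\to\Omega_X(\log D_X)\to\omega_{X/B}(M)\to 0.
\end{equation}
\end{enumerate}
\end{fact}

\subsection{Weighted blow-ups}
We use weighted blow-ups of Rees algebras as in \cite{QR} and \cite[\S 2]{Pos2}. They are proper and commute with flat base change. Suppose that the Rees algebra is given locally by weights $w_i\ge 0$ on coordinates $x_i$, the non-zero weights being prime to $p$. Then the blow-up is a smooth Deligne--Mumford stack. For each $i_0$ with $w_{i_0}\neq0$ it has a chart, taken modulo $\mu_{w_{i_0}}$, with coordinates $u$ and $x_i'$ $(i\ne i_0)$, where
\begin{equation}\label{eq:chart}
x_{i_0}=u^{w_{i_0}},\qquad x_i=u^{w_i}x_i'.
\end{equation}

\subsection{Two lemmas about covers}
\begin{lemma}\label{lem:deep}
Let $(B_0,D_0)$ be a projective snc pair and $e\geq1$. There is a finite separable extension $\kappa^\sharp$ of $K(B_0)$ with the following property. Let $(B,D_B)$ be an snc pair and $\rho\colon B\to B_0$ a dominant morphism, with $K(B)\supset\kappa^\sharp$ and $D_B\supset\rho^{-1}D_0$. Then $\rho^*\Omega_{B_0}(\log D_0)$ maps into $\sO_B(-e\rho^*D_0)\cdot\Omega_B(\log D_B)$.
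\end{lemma}
\begin{proof}
Cover $B_0$ by finitely many affine open sets, on each of which $D_0$ has an equation $t$ and $\Omega(\log D_0)$ is generated by finitely many forms $\dlog u$ with $u$ regular. For each such $u$, adjoin a root $y$ of the separable equation
$$y^p=u(1+t^{pe}y).$$
It is integral, hence regular on the corresponding open set of $B$. Differentiating gives $\dlog u=-t^{pe}dy/(1+t^{pe}y)$. This proves the assertion along $\rho^{-1}D_0$, and elsewhere it is clear.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $\sF$ be a $1$-foliation of rank one on a normal variety $X$. Put $Y=X/\sF$ and write $K(X)=K(Y)(g^{1/p})$. Let $\sY\to Y$ be proper birational, with $\ker(dg)$ regular on $\sY$. Then the normalization $\sX$ of $\sY$ in $K(X)$ is proper birational over $X$, and $\sF$ is regular on $\sX$.
\end{lemma}
\begin{proof}
The first assertion holds because $X$ is the normalization of $Y$ in $K(X)$. On a small chart $\Spec R$ of $\sY$ there are coordinates with $\ker(dg)=\ker(dy_1)$. By Jacobson's correspondence, $g^{1/p}$ and $y_1^{1/p}$ generate the same extension of the fraction field of $R$. So the corresponding chart of $\sX$ is $\Spec R[y_1^{1/p}]$. It is smooth, and $\sF$ is generated by $\partial/\partial y_1^{1/p}$.
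\end{proof}

\section{Resolution of log smooth 1-foliations}\label{sec:tame}
\begin{theorem}\label{thm:tame}
Let $\sF$ be a log smooth $1$-foliation on an snc pair $(\sX,D)$. Then $\sF$ becomes regular after finitely many weighted blow-ups, with smooth centres lying over $\Sing(\sF)$ and weights in $\{1,\dots,p-1\}$.
\end{theorem}
\begin{proof}
Let $r$ be the rank of $\sF$. For a component $D_i$ of $D$ with local equation $x_i$, the class of $x_i\partial/\partial x_i$ is a canonical section $e_i$ of $T(-\log D)|_{D_i}$.

\medskip
\textsc{Step 1: The invariant and the centre.} We first discard the non-invariant components of $D$. Let $D_1$ be one, and put $\sF_D=\sF\cap T(-\log D)$. At the generic point of $D_1$ some $\eta\in\sF$ has $\eta(x_1)$ invertible, and $x_1\eta$ restricts to a unit multiple of $e_1$. Since $\sF_D$ is a subbundle, $e_1$ is a section of $\sF_D|_{D_1}$ everywhere. So near any point of $D_1$ it has a basis $x_1\eta_1,\eta_2,\dots,\eta_r$, where $\eta_1\in\sF$ is tangent to the other components and $\eta_1(x_1)$ is a unit. We can arrange that $\eta_j(x_1)=0$ for $j\ge2$. Then $\eta_1,\dots,\eta_r$ span a subbundle of $T(-\log(D-D_1))$, so $\sF$ is log smooth with respect to $D-D_1$.

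We may thus assume that $\sF$ is a subbundle of $T(-\log D)$. Put
$$\fg_x=\ker\big(\sF(x)\to T(x)\big)\subset\bigoplus_{D_i\ni x}k\,e_i,\qquad \delta(x)=\dim\fg_x.$$
The function $\delta$ is upper semicontinuous, and it is positive exactly on $\Sing(\sF)$. If $\xi\in\sF$ has class $\sum\lambda_ie_i\in\fg_x$, then $\xi^p$ has class $\sum\lambda_i^pe_i$. Hence $\fg_x$ is spanned by vectors with coordinates in $\bF_p$.

Suppose that $\sF$ is not regular. Choose a point $x$ where $\delta$ is maximal, and $0\neq e_\lambda=\sum\lambda_ie_i\in\fg_x$ with $\lambda_i\in\bF_p$. Regard $e_\lambda$ as a section of $T(-\log D)$ over $D_\lambda=\bigcap_{\lambda_i\neq0}D_i$. Let $Z\subset D_\lambda$ be the zero scheme of its image in $T(-\log D)/\sF$. Then $x\in Z\subset\Sing(\sF)$.

\medskip
\textsc{Step 2: Local structure along $Z$.} Let $(\sO,\fm)$ be the complete local ring at a point $y\in Z$, let $\widehat\sF=\sF\otimes\sO$, and let $a=r-\delta(y)$.

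\begin{claim}\label{claim:local}
There are parameters $x_1,\dots,x_n$ of $\sO$, including equations of the components of $D$ through $y$, and weights $w_i\in\{0,\dots,p-1\}$, such that:
\begin{enumerate}
\item $\xi=\sum w_ix_i\partial_i$ belongs to $\widehat\sF$, the ideal of $Z$ is $(x_i: w_i\neq0)$, and $\xi|_Z=e_\lambda$;
\item $\widehat\sF$ is generated by derivations commuting with $\xi$;
\item among the parameters of weight $0$ there are $z_1,\dots,z_a$ such that $\eta\mapsto(\eta(z_j))_j$ maps $\widehat\sF$ onto $\sO^a$.
\end{enumerate}
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Choose $z_1,\dots,z_a\in\fm$ such that the map in (c) is onto. Its kernel $\sF_0$ is a direct summand with fibre $\fg_y$, and it is stable under $p$-th powers. Lift $e_\lambda$ to $\xi_1\in\sF_0$. Then $\nu=\xi_1^p-\xi_1$ lies in $\fm\sF_0$, so $\nu(\fm^j)\subset\fm^{j+1}$ for all $j$. As $\xi_1^{p^{j+1}}-\xi_1^{p^j}=\nu^{p^j}$, the sequence $\xi_1^{p^j}$ converges to some $\xi\in\sF_0$ with $\xi^p=\xi$ and with class $e_\lambda$.

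Thus $\sO$ is the direct sum of the eigenspaces of $\xi$, with eigenvalues in $\bF_p$. The ideal of each $D_i$ through $y$ is stable, so it is generated by an eigenvector, of eigenvalue $\lambda_i$. These generators and the $z_j$ are independent in $\fm/\fm^2$, because $\sF$ is tangent to $D$. Complete them to a system of parameters made of eigenvectors, and let the $w_i$ lift the eigenvalues.

The operator $[\xi,-]$ on $\widehat\sF$ is also diagonalizable. On $\sF(y)$ it kills $\fg_y$, and its image lies in $\fg_y$ because $[\xi,\eta](z_j)=\xi(\eta(z_j))\in\fm$. So it is zero on $\sF(y)$, and (b) follows by Nakayama's lemma.

Finally, on $D_\lambda$ we have $\xi-e_\lambda=\sum w_jx_j\partial_j$, where the sum runs over the parameters of non-zero weight that are not equations of components of $D$. The corresponding $\partial_j$ have non-zero eigenvalues for $[\xi,-]$, so they are independent modulo $\sF(y)$. This gives (a).
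\end{proof}

\textsc{Step 3: The Rees algebra.} Let $J_m\subset\sO$ be generated by the monomials in the $x_i$ of weighted degree at least $m$. A derivation commuting with $\xi$ sends $x_i$ to a series of monomials whose weighted degrees are congruent to $w_i$ modulo $p$, hence at least $w_i$. So by Claim \ref{claim:local}(b), every element of $\widehat\sF$ preserves every $J_m$.

We show that these filtrations come from a global one. On a small chart, choose a section $\xi_0$ of $\sF$ with $\xi_0|_Z=e_\lambda$. Let $I_0$ be the unit ideal, let $I_1$ be the ideal of $Z$, and define
$$I_{m+1}=(\xi_0-m)(I_m)+\sum_{i=1}^{m}I_iI_{m+1-i}\qquad(m\geq1).$$
As $\xi_0$ takes values in $I_1$, these are coherent ideals, and the recursion commutes with completion. We have $\xi_0-\xi\in J_1\widehat\sF$, so $(\xi_0-\xi)(J_m)\subset J_1J_m$. Also $(\xi-m)(J_m)\subset J_{m+1}$. Conversely, $J_{m+1}$ is generated by the products $J_iJ_{m+1-i}$ and by the $x_i$ with $w_i>m$. For the latter, $(\xi-m)(x_i)=(w_i-m)x_i$ with $0<w_i-m<p$. By induction $I_m\sO=J_m$ at every $y\in Z$. So the $I_m$ do not depend on $\xi_0$, and they glue to a Rees algebra on $\sX$.

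\medskip
\textsc{Step 4: The blow-up.} Let $\pi\colon\sX'\to\sX$ be its weighted blow-up, $E$ the exceptional divisor and $D'$ the strict transform of $D$. We compute over $\sO$ in a chart \eqref{eq:chart}. The divisor $D'+E$ is snc. Since $\widehat\sF$ preserves the $J_m$ and is tangent to $D$, its elements lift to sections of $T(-\log(D'+E))$. The composition
$$\sF\otimes\sO_{\sX'}\to T_{\sX'}(-\log(D'+E))\to T_\sX(-\log D)\otimes\sO_{\sX'}$$
is the inclusion of a subbundle, so the first arrow is one as well.

Now $\xi$ is part of a basis of $\widehat\sF$, and it lifts to $u\partial_u$. Complete it to a basis $u\partial_u,\eta_2,\dots,\eta_r$ of $\sF\otimes\sO_{\sX'}$ with $\eta_j(u)=0$. Then $\partial_u,\eta_2,\dots,\eta_r$ span a subbundle of $T(-\log D')$, which is the pullback foliation. Moreover, evaluation on $u,z_1,\dots,z_a$ maps this foliation onto $\sO_{\sX'}^{a+1}$. Hence $\delta\leq\delta(y)-1$ at every point over $y$.

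Outside $Z$ nothing has changed. So the closed set where $\delta$ takes its former maximal value is identified with a closed subset of the old one that misses $x$. We conclude by Noetherian induction and by induction on $\max\delta$.
\end{proof}

\section{Normal forms on Galois alterations}\label{sec:normal}
This section is devoted to the following statement. Parts (a) and (c) are a generically \'etale version of the Galois alterations of \cite{dJ97}, which the induction requires. Our main concern is (b).

\begin{theorem}\label{thm:normal_form}
Let $K$ be a function field of dimension $n$ over $k$, let $L/K$ be finite separable, let $Y$ be a model of $L$ and $Z\subsetneq Y$ a closed subset. Let $S\subset L\setminus L^p$ be a finite set, assumed empty if $p=2$. Then there are a finite Galois extension $K'/K$ containing $L$, a smooth model $X$ of $K'$ on which $G'=\Gal(K'/K)$ acts, and a $G'$-stable and $G'$-strict snc divisor $D$ on $X$, such that:
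\begin{enumerate}
\item $X\to Y$ is a morphism and the preimage of $Z$ is contained in $D$;
\item for every $f\in S$ the content $\fc(df)$ is invertible and monomial;
\item for every $0\le c\le n$ there is a $G'$-equivariant log smooth morphism from $(X,D)$ to a projective snc pair of dimension $c$ with an action of $G'$.
\end{enumerate}
\end{theorem}

\subsection{A fibration with fixed jets}
Let $C$ be a smooth curve over $\kappa=k(b_1,\dots,b_{n-1})$, or over a finite separable extension, and let $P$ be a rational point with uniformizer $x$. The module $\Omega_{\sO_{C,P}/k}(\log P)$ has basis $\dlog x,db_1,\dots,db_{n-1}$. We say that a rational form
$$a\dlog x+\sum\beta_i\,db_i$$
is \emph{vertical at $P$} if $a\neq0$ and every $\beta_i/a$ is regular at $P$. This does not depend on $x$, can be checked after completion, and is preserved by finite separable extensions of the base field.

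\begin{lemma}\label{lem:fibration}
Let $n\geq2$, let $K=K(\bP^n)$ and let $L/K$ be finite Galois with group $G$. Let $h$ be a reduced form of degree $d\geq1$, and suppose that the normalization $V$ of $U=\{h\neq0\}$ in $L$ is \'etale over $U$. Let $S$ be a finite set of regular functions on $V$ whose differentials vanish nowhere, with $S=\emptyset$ if $p=2$.

Then there is a dominant morphism $b\colon U\to\bA^{n-1}$ with the following properties. Here $\kappa=k(b_1,\dots,b_{n-1})$, the curve $C^\circ$ is the generic fibre of $V\to\bA^{n-1}$, and $C$ is its regular compactification.
\begin{enumerate}
\item $C$ is smooth and geometrically connected over $\kappa$. The set $C\setminus C^\circ$ consists of rational points, and there are at least three of them.
\item For $f\in S$, the form $df$ is vertical at every point of $C\setminus C^\circ$.
\item For $f\in S$, the relative differential $d_{C/\kappa}f$ has only simple zeros on $C^\circ_{\bar\kappa}$.
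\end{enumerate}
\end{lemma}
\begin{proof}
\textsc{Step 1: Constants.} Let $H=\{h=0\}$ and $t=h/\ell^d$, where $\ell$ is a linear form not dividing $h$. Choose a primitive element $\theta$ of $L/K$ whose minimal polynomial $\Phi$ has coefficients regular at the generic points of $H$. For $f\in S$ write
$$f=\sum_jc_{f,j}\theta^j\quad(c_{f,j}\in K),\qquad \Theta_f=\prod_{g\in G}d(gf)\in\Sym^{|G|}\Omega_K\setminus\{0\}.$$
There are an integer $e\geq1$ and a dense smooth open set $H^\circ\subset H\setminus\{\ell=0\}$ such that, in the local ring of $\bP^n$ at each point $Q\in H^\circ$:
\begin{itemize}
\item the coefficients of $\Phi$ and the $t^ec_{f,j}$ are regular, and the discriminant of $\Phi$ divides $t^e$;
\item $\Theta_f=t^a\Theta_f'$ for an integer $a\leq e$, with $\Theta_f'$ regular and non-zero at $Q$.
\end{itemize}
Call a tangent line to $\bP^n$ at a point $Q\in H$ \emph{good} if $Q\in H^\circ$, the line is transverse to $H$, and no $\Theta_f'$ vanishes on it. Fix $N>2e|G|+3e+1$.

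\medskip
\textsc{Step 2: The curves.} Let $s_1,\dots,s_{n-1}$ be general forms of degree $Nd$, and let $\Gamma$ be their common zero locus. Such forms generate $2$-jets at every point.

The tangent lines at points of $H$ that are not good form a family of dimension less than $2(n-1)$. To be tangent to one of them imposes $2(n-1)$ conditions on $s$. So $\Gamma$ meets $H$ transversally, with good tangent lines, in $d(Nd)^{n-1}\geq3$ points.

Next fix $y\in V$. That the preimage of $\Gamma$ passes through $y$ is $n-1$ conditions, and that it is singular there is two more. Suppose that it is smooth at $y$, and let $f\in S$. Since $f-f(y)$ is a local coordinate, its vanishing to order at least $3$ on the curve is also two conditions. As $\dim V=n$, for general $s$ neither occurs at any point. Because $p\neq2$ when $S\neq\emptyset$, the restriction of $df$ to the preimage of $\Gamma\cap U$ has only simple zeros.

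Put $b_i=s_i/h^N$. The fibre of $b$ over $0$ is the smooth curve $\Gamma\cap U$, so $b$ is dominant. The other fibres are obtained by replacing $s$ with $s-bh^N$, so the open conditions above also hold on the geometric generic fibre. This proves that $C^\circ$ is smooth, and it proves (c).

\medskip
\textsc{Step 3: The points at infinity.} The points of $C\setminus C^\circ$ are those lying over the points $Q\in\Gamma\cap H$. At such a point, $t$ and the $\sigma_i=s_i/\ell^{Nd}$ are local parameters of $\bP^n$. Consider the two arcs $\alpha_0,\alpha\colon\sO_{\bP^n,Q}\to\kappa[[t]]$ given by
$$\alpha_0(\sigma_i)=0,\qquad\alpha(\sigma_i)=b_it^N.$$
They agree modulo $t^N$. The first one is defined over $k$, and the second one gives the completion $\kappa((t))$ of $K$ at the point $Q$ of the generic fibre.

The algebra $k((t))[T]/(\alpha_0\Phi)$ is a $G$-torsor. So each root $\theta_0$ of $\alpha_0\Phi$ generates its splitting field, which we write $k((\tau))$. Let $v$ be the valuation of $\kappa((\tau))$ with $v(t)=1$. By the bound on the discriminant, $v((\alpha_0\Phi)'(\theta_0))\leq e$, and differences of distinct roots have valuation at most $e$. By Hensel's lemma, $\alpha\Phi$ has a root $\theta_1\in\kappa((\tau))$ with
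$$v(\theta_1-\theta_0)\geq N-e>e.$$
We obtain in this way all the roots of $\alpha\Phi$, and by Krasner's lemma each of them generates $\kappa((\tau))$ over $\kappa((t))$. So the completion of $L$ at any point of $C$ over $Q$ is $\kappa((\tau))$. These points are therefore rational, hence smooth, and (a) follows.

In this completion $f=\sum\alpha(c_{f,j})\theta_1^j$. Put $f_0=\sum\alpha_0(c_{f,j})\theta_0^j\in k((\tau))$. Then
\begin{equation}\label{eq:close}
v(f-f_0)\geq N-2e.
\end{equation}
We have $v(d\theta_0/dt)\geq-e$, and hence $v(df_0/dt)\geq-2e$, for every root $\theta_0$. The product of the $|G|$ forms $df_0$ is $\alpha_0^*\Theta_f$. It has order $a\le e$, because the tangent line of $\Gamma$ is good. So $v(df_0/dt)\leq2e|G|$. The different $dt/d\tau$ divides $(\alpha_0\Phi)'(\theta_0)$, and therefore
$$v(\tau\partial_\tau f_0)\leq2e|G|+e+1<N-2e.$$
Since $\partial f_0/\partial b_i=0$, we get from \eqref{eq:close} that $v(\tau\partial_\tau f)<N-2e\leq v(\partial f/\partial b_i)$. This is (b).
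\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{thm:normal_form}]
We use induction on $n$. If $n\leq1$, take the smooth model of a Galois closure of $L/K$ and a large enough divisor. Assume that $n\ge2$. All fields are taken in a fixed separable closure of $K$.

\medskip
\textsc{Step 1: Reductions.} We may replace $K$ by a subfield over which it is finite separable, so we assume that $K=K(\bP^n)$. Enlarging $L$, and normalizing $Y$ accordingly, we assume that $L/K$ is Galois with group $G$ and that $S$ is $G$-stable.

Embed $Y$ in a projective space with coordinates $y_0,\dots,y_m$ that are non-zero on $Y$. Choose a form $z$ that vanishes on $Z$ but not on $Y$. Choose $h$ such that the hypotheses of Lemma \ref{lem:fibration} hold, and such that the functions
\begin{equation}\label{eq:units}
y_i/y_0,\qquad z/y_0^{\deg z}
\end{equation}
are units on $V$. Let $C/\kappa$ be given by the lemma. The group $G$ acts on it $\kappa$-linearly.

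Let $M\subset C$ be the union of $C\setminus C^\circ$ and of the zeros in $C^\circ$ of the $d_{C/\kappa}f$ for $f\in S$. It is $G$-stable. By parts (a) and (c) of the lemma, its points become rational over a finite separable extension $\kappa_1$ of $\kappa$. For $P\in M(\kappa_1)$ and $f\in S$, put
$$\gamma_{f,P}=f(P)\in\kappa_1\ \text{ if }P\in C^\circ,\qquad\gamma_{f,P}=0\ \text{ otherwise.}$$
Then
\begin{equation}\label{eq:vertical}
d(f-\gamma_{f,P})\text{ is vertical at }P.
\end{equation}
For $P\notin C^\circ$ this is part (b) of the lemma. For $P\in C^\circ$ it holds because $f-\gamma_{f,P}$ vanishes at $P$ to order $1$ or $2$, which is prime to $p$.

\medskip
\textsc{Step 2: A first stable model.} By Fact \ref{fact:curves}(a), the pointed curve $(C,M)$ extends to a stable one over a model of a finite separable extension of $\kappa_1$. Over a dense open subset of this model, the following hold:
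\begin{itemize}
\item the curve is smooth and the $\gamma_{f,P}$ are regular;
\item outside the marked sections, the functions \eqref{eq:units} are units, and each $f\in S$ is regular with nowhere vanishing relative differential.
\end{itemize}
Apply the induction hypothesis, with no functions, to this model and to the complement of this open set. We obtain a projective snc pair $(B_0,D_0)$ and a stable curve $\varphi_0\colon X_0\to B_0$ with the above properties outside $D_0$.

Cover $X_0$ by finitely many open sets $W$, each meeting at most one marked section, on which $D_0$ pulls back to a principal divisor $\{t=0\}$ and some logarithmic form $\eta$ lifts a generator of $\omega_{X_0/B_0}(M)$. Fix $f\in S$ and $W$. Put $\gamma=\gamma_{f,P}$ if $W$ meets the section $P$, and $\gamma=0$ if it meets none. By \eqref{eq:sequence} we can write
\begin{equation}\label{eq:split}
df=d\gamma+a(\eta+\beta),
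\end{equation}
where $a$ is a rational function and $\beta$ is a rational section of $\varphi_0^*\Omega_{B_0}(\log D_0)$. Outside the boundary of $X_0$, the function $a$ is a unit and $\beta$ is regular. By \eqref{eq:vertical}, $\beta$ has no pole along the marked section. Since $X_0$ is normal, there is an integer $e\ge1$ such that $t^e\beta$ is regular for all $f$ and $W$.

\medskip
\textsc{Step 3: A deeper base.} Let $\kappa^\sharp$ be given by Lemma \ref{lem:deep} for this $e$. Apply the induction hypothesis again: to the extension $\kappa^\sharp/\kappa$, to the normalization of $B_0$ in $\kappa^\sharp$, to the preimage of $D_0$, and to the set of those $\gamma_{f,P}$ with $d\gamma_{f,P}\neq0$. We obtain a Galois extension $\kappa'/\kappa$ and an snc pair $(B,D_B)$ over $(B_0,D_0)$.

Put $X_1=X_0\times_{B_0}B$, with the boundary $D_1$ of Fact \ref{fact:curves}(c). It is a projective toroidal variety, log smooth over $B$. Its function field $K'=L\kappa'$ is Galois over $K$. The group $G'=\Gal(K'/K)$ acts compatibly on $B$ and on the generic fibre $C_{\kappa'}$, permuting the marked points. By Fact \ref{fact:curves}(b) it acts on $(X_1,D_1)$.

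Pull \eqref{eq:split} back to $X_1$. By Lemma \ref{lem:deep}, $\beta$ becomes a regular section of the pullback of $\Omega_B(\log D_B)$. So $\eta'=\eta+\beta$ is a regular logarithmic form that lifts a generator of $\omega_{X_1/B}(M)$. If $d\gamma\neq0$, then by induction we have locally $d\gamma=a'\eta''$, where $a'$ is a monomial and $\eta''$ is a nowhere vanishing logarithmic form on $B$. By \eqref{eq:sequence}, the forms $\eta'$ and $\eta''$ are part of a basis of $\Omega_{X_1}(\log D_1)$. Hence locally
$$\fc(df)=(a,a')\ \text{ if }d\gamma\neq0,\qquad \fc(df)=(a)\ \text{ if }d\gamma=0.$$
In both cases $\fc(df)$ is a monomial ideal.

\medskip
\textsc{Step 4: Conclusion.} The functions \eqref{eq:units} are monomials on $X_1$. Apply Fact \ref{fact:toroidal} to the ideals $\fc(df)$ and $(y_0/y_0,\dots,y_m/y_0)$, and let $(X,D)$ be the result. The first ideals become invertible, which gives (b). So does the last one, which makes $X\to Y$ a morphism. The image of $X\setminus D$ avoids $\{z=0\}$, whence (a). Finally $(X,D)\to(B,D_B)$ is equivariant and log smooth, so (c) follows from the same property of $B$.
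\end{proof}

\section{Resolution in arbitrary dimension}\label{sec:resolution}
\subsection{Rank one and corank one}
\begin{theorem}\label{thm:global}
Assume that $p>2$, and let $\sF$ be a $1$-foliation of rank one or corank one on a normal variety $X$. Then there is a proper birational morphism $\sX\to X$ from a smooth stack on which $\sF$ is regular.
\end{theorem}
\begin{proof}
Suppose first that $\sF=\ker(df)$ has corank one. Apply Theorem \ref{thm:normal_form} with $L=K=K(X)$, with $S=\{f\}$, and with $Y$ a projective closure of $X$. Let $X'$ be the resulting smooth model, with its action of $G'$. The stack $[X'/G']$ is proper birational over $Y$, and $\sF$ is log smooth on it. We apply Theorem \ref{thm:tame} and restrict over $X$. The rank one case follows from the corank one case on $X/\sF$, by Lemma \ref{lem:duality}.
\end{proof}

\subsection{Arbitrary rank}
In the next statement, integrability plays no role.

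\begin{theorem}\label{thm:affine}
Let $X=\Spec A$ be a normal affine variety, with $p$ arbitrary, and let $\sF\subset T_X$ be a saturated subsheaf. Then there is a proper birational morphism $\sX\to X$ from a smooth stack on which the saturated pullback of $\sF$ is a subbundle of $T_\sX$.
\end{theorem}
\begin{proof}
Let $K=K(X)$, let $n=\dim X$ and let $c$ be the corank of $\sF$.

\medskip
\textsc{Step 1: An auxiliary regular foliation.} Apply Theorem \ref{thm:normal_form} with $L=K$ and $S=\emptyset$ to a projective closure of $X$. Let $X'\to X'_c$ be the equivariant log smooth morphism given by (c), with $\dim X_c'=c$. Let $u_1,\dots,u_c$ be a separating transcendence basis of $K(X'_c)^{G'}\subset K$. The $du_i$ generically span the pullback of the logarithmic cotangent bundle of $X_c'$, which is a subbundle of that of $X'$. So
$$\sH=\ker(du_1,\dots,du_c)$$
is a $1$-foliation of corank $c$, log smooth on $[X'/G']$. By Theorem \ref{thm:tame} there is a proper birational morphism $\sZ\to X$ such that $\sH$ is regular on $\sZ$.

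Multiplying the $u_i$ by $p$-th powers, we assume that they lie in $A$. Let $u_{c+1},\dots,u_n$ be general $k$-linear combinations of generators of $A$. Then $du_1,\dots,du_n$ is a basis of $\Omega_K$, and $\sF$ is the kernel of forms
$$\omega_i=du_i+\sum_{j>c}\mu_{ij}\,du_j\qquad(1\le i\le c,\ \mu_{ij}\in K).$$
Choose $0\ne h\in A$ such that $\sZ\to X$ is an isomorphism over $X_h$, the $u_i$ are \'etale coordinates on $X_h$, and $\mu_{ij}\in A_h$.

Fix a finite \'etale atlas of $\sZ$ by affine varieties $\Spec R$. Put $T_i=u_i^{1/p}$ and $R_0=R[T_1,\dots,T_n]\subset R^{1/p}$. The two rings agree after inverting $h$. The ideal $\mathfrak a\subset R$ generated by the coefficients of $du_1\wedge\dots\wedge du_c$ is invertible, because $\sH$ is regular, and it is trivial where $h\neq0$. So there is $m\geq1$ such that, on every chart,
$$h^mR^{1/p}\subset R_0,\qquad h^m\in\mathfrak a,\qquad h^m\mu_{ij}\in A.$$
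Put $M=pm$ and $N=M+2m$.

\medskip
\textsc{Step 2: A cover close to Frobenius.} Let $h_i=h^{pN}$ for $i\leq c$ and $h_i=h^{2pN}$ for $i>c$. The equations
\begin{equation}\label{eq:AS}
v_i^p-h_i^{p-1}v_i=u_i\qquad(1\le i\le n)
\end{equation}
define a torsor over $X_h$ under the group $\Lambda=\bF_p^n$, acting by $v_i\mapsto v_i+\lambda_ih_i$. Let $\sZ'$ be the normalization of $\sZ$ in this torsor, and put $\sX=[\sZ'/\Lambda]$. It is proper over $X$, and $\sX\to X$ is an isomorphism over $X_h$. It remains to prove that $\sZ'$ is smooth and that $\sF$ is a subbundle on it. Both are clear where $h\neq0$.

Let $R_1$ be the $R$-algebra defined by \eqref{eq:AS}. Let $\phi\colon R_0[1/h]\to R_1[1/h]$ be the $R$-linear bijection with $\phi(T^\alpha)=v^\alpha$ for $0\leq\alpha_i<p$. The equations of $R_0$ and $R_1$ agree modulo $h^N$, so $\phi(a)\phi(b)-\phi(ab)\in h^NR_1$ for $a,b\in R_0$. Put $R'=\phi(R^{1/p})\supset R_1$. For $a,b\in R^{1/p}$ we get
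$$\phi(a)\phi(b)-\phi(ab)\in h^{N-2m}R_1\subset h^MR'.$$
Thus $R'$ is a ring, finite and flat over $R$, and $\phi$ induces an isomorphism of $R$-algebras
\begin{equation}\label{eq:congruence}
R^{1/p}/(h^M)\cong R'/(h^M),\qquad T_i\mapsto v_i.
\end{equation}
As $M\geq2$ and $R^{1/p}$ is regular, $R'$ has embedding dimension $n$ at each maximal ideal containing $h$. So $R'$ is regular. It is therefore the normalization of $R$ in $R_1[1/h]$, and $\sZ'$ is smooth.

\medskip
\textsc{Step 3: The pullback of $\sF$.} The $h_i$ are $p$-th powers, so $du_i=-h_i^{p-1}dv_i$. Hence $\omega_i$ is proportional to
$$\omega_i'=dv_i+h^{pN(p-1)}\sum_{j>c}\mu_{ij}\,dv_j,$$
which is congruent to $dv_i$ modulo $h^M$. Let $\mathfrak b\subset R'$ be the ideal generated by the coefficients of $\sigma=\omega_1'\wedge\dots\wedge\omega_c'$.

Since $p$ divides $M$, the isomorphism \eqref{eq:congruence} identifies $\Omega_{R^{1/p}}/h^M$ with $\Omega_{R'}/h^M$. It matches $dT_1\wedge\dots\wedge dT_c$ with $\sigma$. By transport of structure along Frobenius, the coefficients of the former generate $\mathfrak a^{1/p}$, an invertible ideal that contains $h^m$. So, after localizing $R'$ at a maximal ideal containing $h$, there is an element $g$ with
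$$h^m\in\mathfrak b+(h^M)=(g,h^M).$$
As $M>m$, this forces $h^m\in\mathfrak b$ and $h^m\in(g)$. Therefore $\mathfrak b=(g)$. Thus $\sigma/g$ is a nowhere vanishing Pl\"ucker vector for the annihilator of $\sF$, and $\sF$ is a subbundle.
\end{proof}

\section{Rank one on threefolds}\label{sec:threefolds}
We need two further results.

\begin{fact}[\cite{CP}, \cite{Cos} and {\cite[Appendix A]{Pos2}}]\label{fact:Cossart}
Let $Y$ be a threefold and $g\in K(Y)\setminus K(Y)^p$. There is an snc pair $(Y_1,D)$, with $Y_1\to Y$ projective birational, on which $\fc(dg)$ is invertible.
\end{fact}

\begin{fact}[{\cite{Ber}, \cite[Theorem B and the remark on projectivity]{BR}}]\label{fact:destack}
A smooth tame stack $\sX$ admits a sequence of blow-ups and root constructions after which the coarse space is smooth, and projective over that of $\sX$. The sequence is functorial for smooth stabilizer-preserving morphisms.
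\end{fact}

\begin{theorem}\label{thm:threefold}
Let $\sF$ be a $1$-foliation of rank one on a normal threefold $X$. There is a projective birational morphism $X'\to X$, with $X'$ smooth, such that at each closed point of $X'$ the foliation is either regular or generated, in \'etale coordinates, by $\sum\lambda_ix_i\partial_i$ with $\lambda_i\in\bF_p$.
\end{theorem}
\begin{proof}
Put $Y=X/\sF$ and $K(X)=K(Y)(g^{1/p})$. By Fact \ref{fact:Cossart} and Theorem \ref{thm:tame}, the foliation $\ker(dg)$ is regular on an iterated weighted blow-up $\sY$ of a smooth variety $Y_1$ projective over $Y$. The stabilizers of $\sY$ are finite reduced subgroups of a torus, so they are abelian of order prime to $p$. Its coarse space is projective over $Y_1$.

Lemma \ref{lem:duality} gives a smooth stack $\sX$ on which $\sF$ is regular. It is finite and representable over $\sY$. So its stabilizers are abelian of order prime to $p$, and its coarse space $X_1$ is projective over $X$. Let $X'$ be the smooth coarse space obtained by applying Fact \ref{fact:destack} to $\sX$.

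\'Etale-locally on $X_1$ we have $\sX=[U/H]$, where $U$ is smooth and $H$ is the stabilizer of a point $u\in U$. The first integrals of $\sF$ that vanish at $u$ form an $H$-stable space, and their differentials span the conormal space of $\sF$ at $u$. Since $H$ is diagonalizable, there are coordinates $x_1,x_2,x_3$ at $u$, all $H$-eigenfunctions, such that $\sF=\ker(dx_2,dx_3)$. After shrinking $U$, they define an \'etale stabilizer-preserving morphism $[U/H]\to[\bA^3/H]$. Let $W$ be the coarse space obtained by applying Fact \ref{fact:destack} to $[\bA^3/H]$. By functoriality, $(X',\sF)$ is \'etale-locally isomorphic to $W$ with the foliation generically spanned by $\xi=x_1\partial_1$.

Let $T=\mathbb{G}_m^3$. The action and the projection $T\times[\bA^3/H]\to[\bA^3/H]$ are smooth and stabilizer-preserving. By functoriality again, $T$ acts on $W$. So $W$ is a smooth toric variety with torus $T/H$. The field $\xi$ multiplies each character by an integer, so in a toric chart $\xi=\sum\lambda_iy_i\,\partial/\partial y_i$ with $\lambda_i\in\bF_p$.

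If only one $\lambda_i$ is non-zero, the foliation is regular on this chart. Otherwise $\xi$ generates it, and at a zero of $\xi$ all the $y_i$ with $\lambda_i\neq0$ vanish. Translating the remaining coordinates gives the required form.
\end{proof}

\end{document}
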